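\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\xrr}{xrr}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\locdim}{locdim}
\DeclareMathOperator{\Prim}{Prim}

\newcommand{\andSep}{\quad\text{ and }\quad}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ca}{$C^*$-algebra}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{pgr}[lma]{}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}
\newtheorem{qst}[lma]{Question}

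\title{Real rank versus stable rank of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05, 46L85; Secondary 19B10, 46L35.}
\keywords{$C^*$-algebras, dimension theory, real rank, stable rank}

\begin{document}

\begin{abstract}
We show that the real rank of a simple \ca{} is at most its stable rank.
More generally, a \ca{} with stable rank $n$ and no irreducible representations of dimension less than $d$ has real rank at most $n-1+\lceil n/(2d-1)\rceil$.
This is optimal for all $n$ and $d$, and for $d=1$ it is the inequality of Brown and Pedersen.
We also bound Thiel's extension real rank, and the real rank of:
(1)~tensor products with commutative \ca{s};
(2)~matrix algebras;
(3)~\ca{s} with finite radius of comparison.
\end{abstract}

\maketitle

\section{Introduction}

The covering dimension of a compact, Hausdorff space $X$ can be detected by counting how many functions on $X$ are needed before a small perturbation removes all their common zeros.
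This test can be run with complex-valued or with real-valued functions.
For \ca{s}, the first choice leads to the \emph{stable rank} of Rieffel \cite{Rie83}, and the second to the \emph{real rank} of Brown and Pedersen \cite{BroPed91};
see Definition~\ref{dfn:ranks}.
By combining self-adjoint elements in pairs, one obtains
\begin{equation}
\label{eq:BP}
\rr(A) \leq 2\sr(A)-1
\end{equation}
for every \ca{} $A$;
see \cite[Proposition~1.2]{BroPed91}.
Equality holds for $C(X)$ whenever $\dim(X)$ is odd.

Examples suggest that the factor two in \eqref{eq:BP} is a commutative phenomenon.
By \cite[Proposition~1.7, Theorem~6.1]{Rie83} and \cite[Corollary~3.2]{BegEva91}, we have
\begin{equation}
\label{eq:homogeneous}
\sr(M_d(C(X))) = \left\lceil \frac{\dim(X)+2d-1}{2d} \right\rceil,
\qquad
\rr(M_d(C(X))) = \left\lceil \frac{\dim(X)}{2d-1} \right\rceil,
\end{equation}
so the two ranks approach each other as $d$ grows.
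Brown \cite{Bro16} extended these formulas to \ca{s} with only finite-dimensional irreducible representations.
Simple \ca{s} of higher rank were first constructed by Villadsen \cite{Vil99}, and his algebra of stable rank $n$ has real rank $n-1$ or $n$.
Another simple \ca{} of real rank at least two appears in the recent solution of the generator problem by Elliott, Li and Niu \cite{EllLiNiu26}.

However, as far as we know, \eqref{eq:BP} has remained the only general estimate, even for simple \ca{s}.
For instance, it leaves open whether a simple \ca{} of stable rank two can have real rank three.
The difficulty is that the stable rank provides perturbations that are not self-adjoint, and passing to their real parts can destroy unimodularity.

\medskip

In this paper we determine the optimal bound for the real rank in terms of the stable rank and the minimal dimension of an irreducible representation.
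Our first result removes the factor two if there are no finite-dimensional representations.

\begin{thmIntro}[\ref{prp:NoFinDim}, \ref{prp:Simple}]
\label{thmA}
Let $A$ be a \ca{} that is simple, or that has no finite-dimensional irreducible representations.
Then
\[
\rr(A) \leq \sr(A).
\]
In the second case, we even have $\rr(C_0(X)\otimes A)\leq\sr(A)$ for every locally compact, Hausdorff space $X$.
\end{thmIntro}

No separability, exactness or unitality is assumed.
The second statement should be compared with the work of Nagisa, Osaka and Phillips \cite{NagOsaPhi01}, who obtained the bound $\dim(X)+\rr(A)$ for arbitrary $A$ and $\sigma$-compact $X$, and the bound $1$ for simple, purely infinite $A$.

The next result interpolates between \eqref{eq:BP} and Theorem~\ref{thmA}.

\begin{thmIntro}[\ref{prp:General}]
\label{thmB}
Let $A$ be a \ca{} with finite stable rank, and assume that every irreducible representation of $A$ has dimension at least $d\geq 1$.
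Then
\[
\rr(A) \leq \sr(A)-1+\left\lceil \frac{\sr(A)}{2d-1} \right\rceil.
\]
\end{thmIntro}

Both theorems are optimal for every value of the stable rank;
see Examples~\ref{exa:Homogeneous} and~\ref{exa:Infinite}.
Within the class of simple \ca{s}, Villadsen's examples show that Theorem~\ref{thmA} can be improved by at most one.
We do not know if such an improvement is possible for stable rank at least two;
see Question~\ref{qst:Simple}.

\medskip

Our method has a parallel in the work of Thiel \cite{Thi24} on the real rank of extensions, from which we use Theorem~\ref{prp:Thiel}.
His \emph{extension real rank} records whether a self-adjoint tuple that is unimodular modulo an ideal can be made unimodular by a small perturbation from this ideal.
The advantage of such a relative property is that it can be iterated along a chain of ideals;
see \cite[Lemma~4.1]{Thi24}.

In a simple \ca{} there is no such chain, but there are many chains of \emph{left} ideals.
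We run a similar iteration along a finite chain of left ideals, each of which is obtained from the next by adding one generator that is small in the sense of Cuntz comparison.
At every step, the approximate common kernel of the tuple is then small as well.
If it can be moved off itself, then an off-diagonal perturbation removes it, and such a perturbation is easily made self-adjoint.
This leads to a criterion that does not mention the stable rank;
see Theorem~\ref{prp:Criterion}.
It has two further applications.

\begin{thmIntro}[\ref{prp:Matrices}, \ref{prp:Radius}]
\label{thmC}
Let $A$ be a \ca.
\begin{enumerate}
\item
If $\sr(A)<\infty$ and $k\geq 2$, then $\rr(M_k(A)) \leq \big\lceil \frac{\sr(A)+1}{k-1} \big\rceil$.
\item
If $A$ is unital and stably finite, has no finite-dimensional irreducible representations, and has finite radius of comparison, then $\rr(A)\leq\lfloor\rc(A)\rfloor+1$.
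\end{enumerate}
\end{thmIntro}

In particular, $\rr(M_k(A))\leq 1$ as soon as $k\geq\sr(A)+2$.
This is a finite version of the estimate $\rr(A\otimes\KK)\leq 1$ of Beggs and Evans \cite[Proposition~3.3]{BegEva91}.
The use of off-diagonal perturbations to lower the real rank goes back to their work.

\subsection*{Conventions}

Ideals are closed and two-sided unless they are called left ideals, and irreducible representations are nonzero.
We write $\widetilde{A}$ for the minimal unitization and $M(A)$ for the multiplier algebra of $A$.
Elements of $A^n$ are regarded as columns, so that $a^*a=\sum_j a_j^*a_j$ and $\|a\|=\|a^*a\|^{1/2}$ for $a\in A^n$.
The unit of $M_n(\widetilde{A})$ is denoted by $1_n$, and $q^{\oplus k}$ is the diagonal matrix with $k$ entries $q$.

For positive matrices $a$ and $b$ over $A$, we write $a\precsim b$ if $a$ is a limit of matrices of the form $x^*bx$, and we write $a\sim b$ if $a\precsim b\precsim a$.
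We freely use the basic properties of this relation, for which we refer to \cite[Section~2]{Ror92}.
In particular, if $a\precsim b$ and $\gamma>0$, then $(a-\gamma)_+=x^*bx$ for some $x$.
If $a$ and $b$ have entries in an ideal, then $a\precsim b$ can be witnessed by matrices over this ideal.

\section{Extensions along left ideals}
\label{sec:LeftIdeals}

In this section, we recall the three ranks that we work with, and we introduce movable elements.
The main step is to show that a movable element can be removed from a unimodular family by perturbing the self-adjoint members;
see Lemma~\ref{prp:Removal}.
Iterating this step gives a bound for the extension real rank;
see Theorem~\ref{prp:Criterion}.

\medskip

A column $a$ over a unital \ca{} is \emph{unimodular} if it is left invertible, or equivalently if $a^*a$ is invertible.

\begin{dfn}[\cite{Rie83, BroPed91}]
\label{dfn:ranks}
Let $A$ be a \ca.
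The \emph{stable rank} $\sr(A)$ is the least $n\geq 1$ such that unimodular columns are dense in $\widetilde{A}^n$.
The \emph{real rank} $\rr(A)$ is the least $n\geq 0$ such that unimodular columns are dense in $(\widetilde{A}_\sa)^{n+1}$.
If there is no such $n$, then the respective rank is infinite.
\end{dfn}

Neither rank increases when passing to ideals, quotients or inductive limits;
see \cite[Theorems~4.3, 4.4, 5.1]{Rie83}, \cite[Th\'eor\`eme~1.4]{Elh95} and \cite{BroPed91}.

\begin{dfn}[{Thiel, \cite[Definition~3.1]{Thi24}}]
\label{dfn:xrr}
A \ca{} $A$ has \emph{property $(\Lambda_m)$} if every $a\in(M(A)_\sa)^{m+1}$ that is unimodular modulo $A$ is a limit of unimodular columns $b\in(M(A)_\sa)^{m+1}$ with $b-a\in A^{m+1}$.
The \emph{extension real rank} $\xrr(A)$ is the least $n\geq 0$ such that $(\Lambda_m)$ holds for every $m\geq n$.
\end{dfn}

\begin{thm}[{Thiel, \cite[Theorem~3.7, Proposition~3.11]{Thi24}}]
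\label{prp:Thiel}
Let $I$ be an ideal in a \ca{} $E$.
Then
\[
\rr(I)\leq\xrr(I), \andSep
\rr(E)\leq\max\big\{ \xrr(I),\rr(E/I) \big\}.
\]
\end{thm}

The next definition is modeled on the characterization of stability by Hjelmborg and R{\o}rdam \cite{HjeRor98}.
It says that $q$ fits approximately into the orthogonal complement of every $n\times n$ matrix that is not much larger than $q$.

\begin{dfn}
\label{dfn:Movable}
Let $A$ be a \ca, and let $n\geq 1$.
We say that $q\in A_+$ is \emph{$n$-movable} if for every $h\in M_n(A)_+$ with $h\precsim q^{\oplus(n+1)}$ and every $\varepsilon>0$ there exists $v\in A^n$ such that
\[
\|v^*v-q\|<\varepsilon, \andSep \|v^*hv\|<\varepsilon.
\]
\end{dfn}

We first observe that a self-adjoint column of length $n+1$ always has an approximate cokernel that is free of rank $n$.
This accounts for the index shift between the two ranks.

\begin{lma}
\label{prp:Cokernel}
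Let $E$ be a unital \ca, let $n\geq 1$, let $a\in(E_\sa)^{n+1}$, and let $\eta>0$.
Then there exists $V\in M_{n+1,n}(E)$ with $V^*V=1_n$ and $\|V^*a\|\leq\eta$.
\end{lma}
\begin{proof}
Let $a_0,\ldots,a_n$ be the entries of $a$.
Since $a_0$ is self-adjoint, we can set $z:=(a_0+i\eta)^{-1}$.
Let $W\in M_{n+1,n}(E)$ be the matrix whose top row is
\[
W_0:=(-za_1,\ldots,-za_n),
\]
and whose other rows form $1_n$.
The $j$-th entry of $a^*W$ is $(1-a_0z)a_j=i\eta za_j$, and therefore $a^*W=-i\eta W_0$.

We have $W^*W\geq 1_n$, so $V:=W(W^*W)^{-1/2}$ is an isometry.
Further, $a^*V$ is $-i\eta$ times the top row of $V$.
Hence $\|V^*a\|\leq\eta$.
\end{proof}

The element $w$ in the next result plays the role of an ideal in Definition~\ref{dfn:xrr}.
Indeed, $a^*a+w$ is invertible if and only if $a$ is unimodular modulo the left ideal generated by $w$.

\begin{lma}
\label{prp:Removal}
Let $A$ be an ideal in a unital \ca{} $E$, and let $q\in A_+$ be $n$-movable in $A$.
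Let $a\in(E_\sa)^{n+1}$ and $w\in E_+$ be such that $a^*a+w+q$ is invertible, and let $\varepsilon>0$.
Then there exists $b\in(E_\sa)^{n+1}$ such that $b^*b+w$ is invertible, and
\[
\|b-a\|<\varepsilon, \andSep b-a\in A^{n+1}.
\]
\end{lma}
\begin{proof}
Set $x:=a^*a+w$, and choose $\delta>0$ with $x+q\geq 2\delta$.
Set
\[
g:=(1-\delta^{-1}x)_+, \andSep G:=g^{\oplus(n+1)}.
\]
Then $0\leq g\leq 1$ and $(1-g)^2\leq\delta^{-1}x$.
Moreover, we have
\[
gqg \geq g(2\delta-x)g \geq \delta g^2,
\]
which shows that $g\in A$ and $g\precsim q$.

Set $C:=4\sqrt{n+1}$.
First choose $t>0$, and then $\eta\in(0,1)$, such that
\begin{equation}
\label{eq:Constants}
Ct<\min\Big\{\varepsilon,\frac{\sqrt{\delta}}{4}\Big\}, \andSep
(2+t+Ct)\eta<\frac{t}{2}.
\end{equation}

\emph{Step~1: We find $v\in A^{n+1}$ with $\|v\|\leq 2$ and}
\begin{equation}
\label{eq:v}
\|v^*v-g\|<\eta, \qquad \|v^*a\|\leq 2\eta, \qquad \|v^*G\|<\eta.
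\end{equation}

Apply Lemma~\ref{prp:Cokernel} to obtain an isometry $V\in M_{n+1,n}(E)$ with $\|V^*a\|\leq\eta$.
Then $h:=V^*G^2V$ belongs to $M_n(A)_+$, and $h\precsim G\precsim q^{\oplus(n+1)}$.
Choose $y\in A$ with $\|y^*qy-g\|<\eta/2$.
Using that $q$ is $n$-movable, we find $u_0\in A^n$ for which $\|u_0^*u_0-q\|$ and $\|u_0^*hu_0\|$ are so small that $u:=u_0y$ satisfies
\[
\|u^*u-g\|<\eta, \andSep \|u^*hu\|<\eta^2.
\]
In particular, $\|u\|\leq 2$.
Set $v:=Vu$.
Then $v^*v=u^*u$, $v^*a=u^*V^*a$, and $v^*G^2v=u^*hu$.
This gives \eqref{eq:v}.

\emph{Step~2: We define $b$.}
For $j=0,\ldots,n$, set
\[
b_j := a_j+t(v_jg+gv_j^*) \in E_\sa.
\]
Let $v^\sharp$ be the column with entries $v_0^*,\ldots,v_n^*$.
Then $\|v^\sharp\|\leq 2\sqrt{n+1}$, and
\begin{equation}
\label{eq:b}
b=a+tvg+tGv^\sharp.
\end{equation}
It follows that $b-a\in A^{n+1}$ and $\|b-a\|\leq Ct<\varepsilon$.

\emph{Step~3: We show that $b^*b+w$ is invertible.}
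If not, then some state on $E$ vanishes on $b^*b+w$.
In its GNS-representation we obtain a unit vector $\xi$ with $b\xi=0$ and $w\xi=0$.
Then
\[
\langle x\xi,\xi\rangle = \|a\xi\|^2 = \|(a-b)\xi\|^2 \leq C^2t^2.
\]
Using that $(1-g)^2\leq\delta^{-1}x$, we get $\|(1-g)\xi\|\leq Ct/\sqrt{\delta}\leq 1/4$, and hence
\[
\|g^2\xi\| \geq 1-\|(1+g)(1-g)\xi\| \geq \frac{1}{2}.
\]

On the other hand, by \eqref{eq:b} we have
\[
0 = v^*b\xi = v^*a\xi+t\,v^*vg\xi+t\,v^*Gv^\sharp\xi.
\]
Applying \eqref{eq:v} at the second step, and \eqref{eq:Constants} at the last step, we obtain
\[
t\|g^2\xi\|
\leq t\|g-v^*v\|+\|v^*a\|+t\|v^*G\|\|v^\sharp\|
\leq t\eta+2\eta+Ct\eta
<\frac{t}{2}.
\]
This is a contradiction.
\end{proof}

\begin{thm}
\label{prp:Criterion}
Let $A$ be a \ca, and let $n\geq 1$.
Assume that every pure state on $A$ is nonzero on some $n$-movable element.
Then
\[
\rr(A)\leq\xrr(A)\leq n.
\]
\end{thm}
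\begin{proof}
The first inequality is part of Theorem~\ref{prp:Thiel}.
To prove the second, let $m\geq n$, let $a_0,\ldots,a_m\in M(A)_\sa$ be such that $x:=\sum_{j=0}^m a_j^2$ is invertible modulo $A$, and let $\varepsilon>0$.

\emph{Claim: There are $n$-movable $q_1,\ldots,q_r\in A$ such that $x+q_1+\ldots+q_r$ is invertible in $M(A)$.}

Given a finite set $F$ of $n$-movable elements, let $S_F$ be the set of states on $M(A)$ that vanish on $x+\sum_{q\in F}q$.
These sets form a downward directed family of closed faces of the state space.
If the claim fails, then every $S_F$ is nonempty.
By compactness, their intersection is a nonempty closed face, and so it contains a pure state $\varphi$.
Since $\varphi(x)=0$ and $x$ is invertible modulo $A$, the state $\varphi$ does not vanish on $A$.
It therefore restricts to a pure state on $A$ that vanishes on all $n$-movable elements.
This contradicts the assumption and proves the claim.

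Since $0$ is $n$-movable, we may assume that $r\geq 1$.
For $l=0,\ldots,r$, set
\[
w_l := \sum_{j=n+1}^m a_j^2+\sum_{j=l+1}^r q_j.
\]
Let $b^{(0)}$ be the column with entries $a_0,\ldots,a_n$.
By the claim, $(b^{(0)})^*b^{(0)}+w_0$ is invertible.
Since $w_{l-1}=w_l+q_l$, we can apply Lemma~\ref{prp:Removal} successively for $l=1,\ldots,r$.
We obtain $b^{(l)}\in(M(A)_\sa)^{n+1}$ such that $(b^{(l)})^*b^{(l)}+w_l$ is invertible, and
\[
\|b^{(l)}-b^{(l-1)}\|<\varepsilon/r, \andSep b^{(l)}-b^{(l-1)}\in A^{n+1}.
\]
The entries of $b^{(r)}$, followed by $a_{n+1},\ldots,a_m$, form a unimodular, self-adjoint column.
It is within $\varepsilon$ of the given column, and it agrees with it modulo $A$.
Thus, $A$ has $(\Lambda_m)$.
\end{proof}

\section{Movable elements}
\label{sec:Movable}

In this section, we show that small elements in a \ca{} of stable rank at most $n$ are $n$-movable, even after tensoring with the continuous functions on a cube;
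see Proposition~\ref{prp:Cube}.
We then treat matrix algebras and algebras with finite radius of comparison;
see Propositions~\ref{prp:Matrices} and~\ref{prp:Radius}.

\medskip

We begin with two standard facts, and we include their proofs for the convenience of the reader.
The first is a version of Glimm's halving lemma;
see \cite{RobRor13} for a systematic study of such divisibility properties.

\begin{lma}
\label{prp:Small}
Let $k\geq 1$, and let $\varphi$ be a pure state on a \ca{} $A$ whose GNS-representation has dimension at least $k$.
Then there exists $q\in A_+$ with $\varphi(q)=1$ and $q^{\oplus k}\precsim 1$ over $\widetilde{A}$.
\end{lma}
\begin{proof}
Let $\pi$ be the GNS-representation, and let $\xi_1,\ldots,\xi_k$ be orthonormal vectors such that $\xi_1$ implements $\varphi$.
Let $D\subseteq A$ be the sub-\ca{} of elements $y$ such that the span of these vectors is reducing for $\pi(y)$.
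By Kadison's transitivity theorem, restriction to this span defines a surjective $\ast$-homomorphism $D\to M_k$.

The cone $C_0((0,1])\otimes M_k$ is projective by \cite[Theorem~10.2.1]{Lor97}.
Hence, evaluation at $1$ lifts to a $\ast$-homomorphism $\psi\colon C_0((0,1])\otimes M_k\to D$.
Let $\iota$ be the identity function on $(0,1]$, and set $q:=\psi(\iota\otimes e_{11})$.
Then $\varphi(q)=1$, and $q^{\oplus k}\sim\psi(\iota\otimes 1_k)\precsim 1$.
\end{proof}

The second fact underlies the formula for the stable rank of matrix algebras;
see \cite[Section~6]{Rie83}.

\begin{lma}
\label{prp:Dense}
Let $B$ be a unital \ca, let $l\geq 1$, and let $N\geq\sr(B)+l-1$.
Then the left invertible matrices are dense in $M_{N,l}(B)$.
\end{lma}
\begin{proof}
We use induction on $l$, the case $l=1$ being clear.
Let $l\geq 2$ and $r\in M_{N,l}(B)$.
Since $N-1\geq\sr(B)$, we may assume after a small perturbation that the last $N-1$ entries of the first column of $r$ form a unimodular column.
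Elementary row operations then give an invertible $U\in M_N(B)$ such that
\[
Ur=\begin{pmatrix} 1 & * \\ 0 & r' \end{pmatrix}
\]
with $r'\in M_{N-1,l-1}(B)$.
By induction, $r'$ is a limit of left invertible matrices.
Hence so is $Ur$, and thus also $r$.
\end{proof}

The next result is the only place where a bound on the stable rank is used to produce movable elements.

\begin{lma}
\label{prp:Moving}
Let $A$ be a \ca, let $l\geq 1$, and let $N\geq\sr(A)+l-1$.
Let $h\in M_N(A)_+$ and $q\in A_+$ satisfy $h\oplus q\precsim 1_l$ over $\widetilde{A}$, and let $\varepsilon>0$.
Then there exists $v\in A^N$ such that
\[
\|v^*v-q\|<\varepsilon, \qquad \|v^*hv\|<\varepsilon, \andSep vv^*\precsim q.
\]
\end{lma}
\begin{proof}
Let $\gamma>0$.
There exists $z\in M_{N+1,l}(\widetilde{A})$ with $zz^*=(h-\gamma)_+\oplus(q-\gamma)_+$.
Let $r\in M_{N,l}(\widetilde{A})$ consist of the first $N$ rows of $z$, and let $s$ be the last row.
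Then
\[
rr^*=(h-\gamma)_+, \qquad ss^*=(q-\gamma)_+, \andSep rs^*=0.
\]
Choose a continuous function $f\colon[0,\infty)\to[0,1]$ with $f(0)=0$ such that $e:=f(r^*r)$ satisfies $\|rr^*-rer^*\|<\gamma$.
Note that $es^*=0$ and $\|h-rer^*\|<2\gamma$.
By Lemma~\ref{prp:Dense}, there is a left invertible $r_1\in M_{N,l}(\widetilde{A})$ so close to $r$ that $h_1:=r_1er_1^*$ satisfies $\|h-h_1\|<2\gamma$.

Set $y:=r_1(r_1^*r_1)^{-1}s^*\in\widetilde{A}^N$.
Then $h_1y=r_1es^*=0$.
Further, the element $y^*y=s(r_1^*r_1)^{-1}s^*$ lies between two positive multiples of $ss^*$.
Therefore, $y^*y$ belongs to $A$, and $y^*y\sim(q-\gamma)_+$.
Choose $c\in A$ with $\|c^*y^*yc-(q-\gamma)_+\|<\gamma$, and set $v:=yc\in A^N$.

Then $\|v^*v-q\|<2\gamma$, and $vv^*\sim v^*v\precsim y^*y\precsim q$.
Since $h_1v=0$, we have
\[
\|v^*hv\| \leq \|h-h_1\|\|v\|^2 \leq 2\gamma(\|q\|+2\gamma).
\]
Thus, $v$ has the desired properties if $\gamma$ is small enough.
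\end{proof}

In the next result we allow $m=0$, in which case $C([0,1]^m,A)=A$.

\begin{prp}
\label{prp:Cube}
Let $A$ be a \ca{} with $\sr(A)\leq n$, and let $m\geq 0$.
Let $q\in A_+$ satisfy $q^{\oplus(n+1+3^m)}\precsim 1$ over $\widetilde{A}$.
Then the constant function with value $q$ is $n$-movable in $C([0,1]^m,A)$.
\end{prp}
\begin{proof}
Let $h\colon[0,1]^m\to M_n(A)_+$ be a continuous function with $h(y)\precsim q^{\oplus(n+1)}$ for every $y$, and let $\gamma\in(0,1)$.
Choose an integer $L\geq 1$ such that $\|h(y)-h(y')\|<\gamma$ whenever $\|y-y'\|_\infty\leq 1/L$.
Set $P:=\{0,\tfrac{1}{L},\ldots,1\}^m$, and consider the partition of unity given by
\[
\rho_p(y):=\prod_{j=1}^m\big(1-L|y_j-p_j|\big)_+ \qquad\text{for $p\in P$}.
\]
At every point, at most $2^m$ of these functions are nonzero.
We call distinct points $p,p'\in P$ \emph{neighbors} if $\rho_p\rho_{p'}\neq 0$.
Each point has at most $3^m-1$ neighbors.

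Fix a total order on $P$.
We recursively choose columns $v_p\in A^n$ with $v_pv_p^*\precsim q$.
Given $p$, set
\[
h_p := h(p)+\sum_{p'} v_{p'}v_{p'}^*,
\]
where the sum is over the neighbors of $p$ that precede $p$.
Then
\[
h_p\oplus q\precsim q^{\oplus(n+1+3^m)}\precsim 1.
\]
Applying Lemma~\ref{prp:Moving} with $l=1$ and $N=n$, we obtain $v_p\in A^n$ such that
\[
\|v_p^*v_p-q\|<\gamma^2, \qquad \|v_p^*h_pv_p\|<\gamma^2, \andSep v_pv_p^*\precsim q.
\]

It follows that $\|v_{p'}^*v_p\|<\gamma$ whenever $p$ and $p'$ are neighbors.
Further, if $\rho_p(y)>0$, then $\|v_p^*h(y)v_p\|\leq\gamma^2+\gamma(\|q\|+1)$.
Set $v(y):=\sum_p\rho_p(y)^{1/2}v_p$.
For every $y$, we get
\begin{align*}
\|v(y)^*v(y)-q\| &\leq \gamma^2+4^m\gamma, \\
\|v(y)^*h(y)v(y)\| &\leq 4^m\big(\gamma^2+\gamma(\|q\|+1)\big).
\end{align*}
Since $\gamma$ was arbitrary, the result follows.
\end{proof}

In a matrix algebra, the diagonal corners are already small enough.

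\begin{prp}
\label{prp:Matrices}
Let $A$ be a \ca{} with finite stable rank, and let $k\geq 2$.
Then
\[
\rr(M_k(A)) \leq \xrr(M_k(A)) \leq \left\lceil \frac{\sr(A)+1}{k-1} \right\rceil.
\]
\end{prp}
\begin{proof}
Let $n$ denote the right hand side, so that $nk\geq\sr(A)+n+1$.
Every state on $M_k(A)$ is nonzero on an element $q\otimes e_{jj}$ with $q\in A_+$.
By Theorem~\ref{prp:Criterion}, it suffices to show that these elements are $n$-movable.

Let $h\in M_n(M_k(A))_+=M_{nk}(A)_+$ satisfy $h\precsim(q\otimes e_{jj})^{\oplus(n+1)}$, and let $\varepsilon>0$.
Then $h\oplus q\precsim 1_{n+2}$ over $\widetilde{A}$.
Applying Lemma~\ref{prp:Moving} with $l=n+2$ and $N=nk$, we obtain $v\in A^{nk}$ with $\|v^*v-q\|<\varepsilon$ and $\|v^*hv\|<\varepsilon$.
The matrix in $M_{nk,k}(A)=M_k(A)^n$ whose $j$-th column is $v$, and whose other columns vanish, is as required by Definition~\ref{dfn:Movable}.
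\end{proof}

Let $A$ be a unital, stably finite \ca.
Following Toms \cite{Tom06}, one says that $A$ has \emph{$r$-comparison} if positive matrices $a$ and $b$ over $A$ satisfy $a\precsim b$ whenever $d(a)+r<d(b)$ for every normalized, lower semicontinuous dimension function $d$.
The \emph{radius of comparison} $\rc(A)$ is the infimum of all such $r$.

\begin{prp}
\label{prp:Radius}
Let $A$ be a unital, stably finite \ca{} that has no finite-dimensional irreducible representations, and assume that $\rc(A)<\infty$.
Then
\[
\rr(A)\leq\lfloor\rc(A)\rfloor+1.
\]
\end{prp}
\begin{proof}
Set $n:=\lfloor\rc(A)\rfloor+1$.
Choose $r<n$ such that $A$ has $r$-comparison, and choose $k$ with $(n+2)/k<n-r$.
By Lemma~\ref{prp:Small} and Theorem~\ref{prp:Criterion}, it suffices to show that every $q\in A_+$ with $q^{\oplus k}\precsim 1$ is $n$-movable.

Let $h\in M_n(A)_+$ satisfy $h\precsim q^{\oplus(n+1)}$, let $\eta>0$, and set $f:=(\eta 1_n-h)_+$.
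We have $\eta 1_n\leq h+f$.
Hence, every normalized dimension function $d$ satisfies
\[
d(f) \geq n-d(h) \geq n-\frac{n+1}{k} > \frac{1}{k}+r \geq d(q)+r.
\]
Thus $q\precsim f$, and we find $y\in A^n$ with $\|y^*fy-q\|<\eta$.
Set $v:=f^{1/2}y$.
Then $\|v^*v-q\|<\eta$.
Since $f^{1/2}hf^{1/2}\leq\eta f$, we also have $\|v^*hv\|\leq\eta(\|q\|+\eta)$.
As $\eta$ was arbitrary, $q$ is $n$-movable.
\end{proof}

\section{Bounding the real rank by the stable rank}
\label{sec:Main}

In this section, we first deal with \ca{s} whose irreducible representations are all large;
see Theorems~\ref{prp:xrr} and~\ref{prp:NoFinDim}.
An arbitrary \ca{} has an ideal of this kind with subhomogeneous quotient.
Since we control the extension real rank of this ideal, the general case then reduces to Brown's computations;
see Theorem~\ref{prp:General}.

\begin{thm}
\label{prp:xrr}
Let $A$ be a \ca{} with $\sr(A)\leq n$, and assume that every irreducible representation of $A$ has dimension at least $n+2$.
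Then $\xrr(A)\leq n$.
\end{thm}
\begin{proof}
By Lemma~\ref{prp:Small}, every pure state on $A$ is nonzero on some $q\in A_+$ with $q^{\oplus(n+2)}\precsim 1$.
By Proposition~\ref{prp:Cube} for $m=0$, such an element is $n$-movable.
Now apply Theorem~\ref{prp:Criterion}.
\end{proof}

\begin{thm}
\label{prp:NoFinDim}
Let $A$ be a \ca{} that has no finite-dimensional irreducible representations, and let $X$ be a locally compact, Hausdorff space.
Then
\[
\rr(C_0(X)\otimes A)\leq\sr(A).
\]
In particular, $\rr(A)\leq\sr(A)$.
\end{thm}
\begin{proof}
Set $n:=\sr(A)$, and note that there is nothing to show if $n=\infty$.

We first consider $X=[0,1]^m$.
Every pure state on $C(X,A)$ is of the form $f\mapsto\varphi(f(y))$ for a point $y\in X$ and a pure state $\varphi$ on $A$.
By Lemma~\ref{prp:Small}, there is $q\in A_+$ with $\varphi(q)=1$ and $q^{\oplus(n+1+3^m)}\precsim 1$.
The constant function with value $q$ is $n$-movable by Proposition~\ref{prp:Cube}.
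Hence, Theorem~\ref{prp:Criterion} gives $\rr(C(X,A))\leq n$.

Next, let $X$ be compact.
Every finitely generated, unital sub-\ca{} of $C(X)$ is a quotient of $C([0,1]^m)$ for some $m$.
Thus, $C(X)\otimes A$ is an inductive limit of quotients of the algebras just considered, and so $\rr(C(X)\otimes A)\leq n$.

Finally, for general $X$ we use that $C_0(X)\otimes A$ is an ideal in $C(X^+)\otimes A$, where $X^+$ is the one-point compactification.
\end{proof}

\begin{cor}
\label{prp:Simple}
Every simple \ca{} $A$ satisfies $\rr(A)\leq\sr(A)$.
\end{cor}
\begin{proof}
If $A$ has a finite-dimensional irreducible representation, then it is a matrix algebra over $\CC$, and $\rr(A)=0$.
Otherwise, Theorem~\ref{prp:NoFinDim} applies.
\end{proof}

\begin{pgr}
\label{pgr:Brown}
Given a \ca{} $A$ and $j\geq 1$, let $\Prim_j(A)$ be the locally compact, Hausdorff space of kernels of $j$-dimensional irreducible representations.
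If it is nonempty, we let $d_j(A)$ denote its local dimension, that is, the supremum of the covering dimensions of its compact subsets.

If all irreducible representations of a nonzero \ca{} $B$ are finite-dimensional, then Brown \cite[Section~3]{Bro16} showed that
\begin{equation}
\label{eq:Brown}
\sr(B)=\sup_j\left\lceil \frac{d_j(B)+2j-1}{2j} \right\rceil, \andSep
\rr(B)=\sup_j\left\lceil \frac{d_j(B)}{2j-1} \right\rceil,
\end{equation}
where the suprema are over all $j$ such that $\Prim_j(B)$ is nonempty.
\end{pgr}

\begin{thm}
\label{prp:General}
Let $A$ be a \ca{} with $n:=\sr(A)<\infty$.
\begin{enumerate}
\item
If every irreducible representation of $A$ has dimension at least $d\geq 1$, then
\[
\rr(A)\leq n-1+\left\lceil \frac{n}{2d-1} \right\rceil.
\]
\item
If $\rr(A)>n$, then $\rr(A)=\lceil d_j(A)/(2j-1)\rceil$ for some $j\leq n/2$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $I$ be the intersection of the kernels of all irreducible representations of $A$ of dimension at most $n+1$, and set $B:=A/I$.
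The irreducible representations of $B$ correspond to those of $A$ of dimension at most $n+1$.
Those of $I$ correspond to the remaining ones.

Since $\sr(I)\leq n$, Theorem~\ref{prp:xrr} gives $\xrr(I)\leq n$.
By Theorem~\ref{prp:Thiel}, we get
\[
\rr(B)\leq\rr(A)\leq\max\{n,\rr(B)\}.
\]
If $\rr(A)\leq n$, then both statements hold.
We may therefore assume that $\rr(A)>n$, in which case $\rr(A)=\rr(B)$.

By \eqref{eq:Brown}, there is $j\leq n+1$ such that $\Prim_j(A)=\Prim_j(B)$ is nonempty and $\rr(A)=\lceil d_j(A)/(2j-1)\rceil$.
Since $\sr(B)\leq n$, the first formula in \eqref{eq:Brown} gives
\[
d_j(A) \leq 2j(n-1)+1 = (2j-1)(n-1)+n.
\]
It follows that
\[
n < \rr(A) \leq n-1+\left\lceil \frac{n}{2j-1} \right\rceil.
\]
This forces $2j-1<n$, which proves~(2).
In the situation of~(1) we have $j\geq d$, and so~(1) follows as well.
\end{proof}

\begin{exa}
Let $A$ be a unital \ca{} without finite-dimensional irreducible representations, and let $\alpha$ be an automorphism of $A$.
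Then $A\rtimes_\alpha\ZZ$ has no finite-dimensional irreducible representations either.
Its stable rank is at most $\sr(A)+1$ by \cite[Theorem~7.1]{Rie83}, and we obtain
\[
\rr(A\rtimes_\alpha\ZZ)\leq\sr(A)+1.
\]
The estimate \eqref{eq:BP} only gives $2\sr(A)+1$.
\end{exa}

\section{Optimality of the bounds}
\label{sec:Examples}

In this section, we show that Theorems~\ref{prp:NoFinDim} and~\ref{prp:General}(1) cannot be improved for any value of the stable rank.
We end with a question about simple \ca{s}.

\begin{exa}
\label{exa:Homogeneous}
Let $n,d\geq 1$, let $X$ be the cube of dimension $2d(n-1)+1$, and set $A:=M_d(C(X))$.
Every irreducible representation of $A$ has dimension $d$, and by \eqref{eq:homogeneous} we have
\[
\sr(A)=n, \andSep \rr(A)=n-1+\left\lceil \frac{n}{2d-1} \right\rceil.
\]
\end{exa}

The next example uses Euler classes in the way introduced by Villadsen \cite{Vil99}.

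\begin{exa}
\label{exa:Infinite}
For each $n\geq 1$, there is a separable, nuclear \ca{} $A$ without finite-dimensional irreducible representations such that $\rr(A)=\sr(A)=n$.

Set $D:=[-1,1]^n$, $Y_k:=(\CC P^{n-1})^k$ and $X_k:=D\times Y_k$.
Let $\theta$ be the trivial complex line bundle over $X_k$, and let $L_j$ be the pullback of the tautological line bundle over the $j$-th projective space.
Set $F_k:=L_1\oplus\ldots\oplus L_k$, and let $A_k$ be the \ca{} of endomorphisms of $\theta\oplus F_k$.
Pulling back along the coordinate projection $X_{k+1}\to X_k$ and extending by zero on $L_{k+1}$ defines an embedding $A_k\to A_{k+1}$.
Let $A$ be the inductive limit.

A nonzero representation of $A$ is nonzero on $A_k$ for all large $k$.
Since $A_k$ is $(k+1)$-homogeneous, it follows that the representation is infinite-dimensional.
We have $\dim(X_k)=n+2k(n-1)$, and so \eqref{eq:Brown} gives
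\[
\sr(A_k)=\left\lceil \frac{2kn+n+1}{2k+2} \right\rceil\leq n.
\]
Using Theorem~\ref{prp:NoFinDim}, we get $\rr(A)\leq\sr(A)\leq n$.

It remains to show that $\rr(A)\geq n$.
Let $p\in A$ be the projection onto $\theta$, and let $t_1,\ldots,t_n$ be the coordinate functions on $D$.
In $\widetilde{A}$, set
\[
a_1:=t_1p+(1-p), \andSep a_j:=t_jp \quad\text{for $j=2,\ldots,n$}.
\]
To reach a contradiction, assume that there is a unimodular column $b\in(\widetilde{A}_\sa)^n$ with $\|b_j-a_j\|<1/4$ for each $j$.
Since these conditions are open, we may assume that the $b_j$ belong to $A_k+\CC 1$ for some $k\geq 1$.
Multiplying by the unit of $A_k$, we view $a_j$ and $b_j$ as endomorphisms of $\theta\oplus F_k$.
Then $b_1,\ldots,b_n$ have no common kernel vector in any fiber.

Let $u\colon\theta\to F_k$ and $c\colon F_k\to F_k$ be the corresponding entries of $b_1$.
Then $\|u\|<1/4$ and $\|c-1\|<1/4$.
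Viewing $u$ as a section of $F_k$, set $\zeta:=-c^{-1}u$ and $\xi:=(1,\zeta)$.
Then $\|\zeta\|<1/3$, and $\xi$ is a nowhere vanishing section of $\theta\oplus F_k$ with $(1-p)b_1\xi=0$.
Consider the section
\[
\sigma := \big( \langle b_1\xi,\xi\rangle,\ldots,\langle b_n\xi,\xi\rangle,\ (1-p)b_2\xi,\ldots,(1-p)b_n\xi \big)
\]
of the oriented real vector bundle $\RR^n\oplus F_k^{\oplus(n-1)}$.
At a zero of $\sigma$, each $b_j\xi$ lies in $\theta$ and is orthogonal to $\xi$, which forces $b_j\xi=0$ for all $j$.
Therefore, $\sigma$ vanishes nowhere.

For each $j$, we have
\[
|\langle b_j\xi,\xi\rangle-t_j| \leq \|\zeta\|^2+\tfrac{1}{4}\|\xi\|^2 < 1.
\]
Hence, over $\partial D\times Y_k$, the linear homotopy from $\sigma$ to the section $(t_1,\ldots,t_n,0)$ vanishes nowhere.
It follows that the relative Euler class of the latter section in $H^*(D\times Y_k,\partial D\times Y_k;\ZZ)$ is zero.
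But this class is the product of a generator of $H^n(D,\partial D;\ZZ)$ with
\[
e\big(F_k^{\oplus(n-1)}\big)=\prod_{j=1}^k c_1(L_j)^{n-1},
\]
which generates the top cohomology group of $Y_k$.
By the K\"unneth formula, this product is nonzero.
This is the desired contradiction.
\end{exa}

The algebras in Example~\ref{exa:Infinite} are not simple.
Equality in Corollary~\ref{prp:Simple} does occur in stable rank one, since the Jiang-Su algebra \cite{JiaSu99} has stable rank one and no nontrivial projections.
For each finite $n\geq 2$, Villadsen \cite{Vil99} constructed a simple \ca{} with stable rank $n$ and real rank at least $n-1$.
Thus, the largest real rank of a simple \ca{} with stable rank $n$ is $n-1$ or $n$.
Our methods do not decide between these two values.

\begin{qst}
\label{qst:Simple}
Is there a simple \ca{} $A$ with $2\leq\rr(A)=\sr(A)<\infty$?
\end{qst}

\begin{thebibliography}{NOP01}

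\bibitem[BE91]{BegEva91}
E.~J. Beggs and D.~E. Evans, \emph{The real rank of algebras of matrix valued functions}, Internat. J. Math. \textbf{2} (1991), 131--138.

\bibitem[Bro16]{Bro16}
L.~G. Brown, \emph{On higher real and stable ranks for $CCR$ $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{368} (2016), 7461--7475.

\bibitem[BP91]{BroPed91}
L.~G. Brown and G.~K. Pedersen, \emph{$C^*$-algebras of real rank zero}, J. Funct. Anal. \textbf{99} (1991), 131--149.

\bibitem[EH95]{Elh95}
N.~Elhage~Hassan, \emph{Rang r\'eel de certaines extensions}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3067--3073.

\bibitem[ELN26]{EllLiNiu26}
G.~A. Elliott, C.~G. Li, and Z.~Niu, \emph{A simple separable $C^*$-algebra which is not singly generated}, preprint (arXiv:2608.13707), 2026.

\bibitem[HR98]{HjeRor98}
J.~v.~B. Hjelmborg and M.~R{\o}rdam, \emph{On stability of $C^*$-algebras}, J. Funct. Anal. \textbf{155} (1998), 153--170.

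\bibitem[JS99]{JiaSu99}
X.~Jiang and H.~Su, \emph{On a simple unital projectionless $C^*$-algebra}, Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem[Lor97]{Lor97}
T.~A. Loring, \emph{Lifting solutions to perturbing problems in $C^*$-algebras}, Fields Institute Monographs \textbf{8}, American Mathematical Society, 1997.

\bibitem[NOP01]{NagOsaPhi01}
M.~Nagisa, H.~Osaka, and N.~C. Phillips, \emph{Ranks of algebras of continuous $C^*$-algebra valued functions}, Canad. J. Math. \textbf{53} (2001), 979--1030.

\bibitem[Rie83]{Rie83}
M.~A. Rieffel, \emph{Dimension and stable rank in the $K$-theory of $C^*$-algebras}, Proc. London Math. Soc. (3) \textbf{46} (1983), 301--333.

\bibitem[RR13]{RobRor13}
L.~Robert and M.~R{\o}rdam, \emph{Divisibility properties for $C^*$-algebras}, Proc. Lond. Math. Soc. (3) \textbf{106} (2013), 1330--1370.

\bibitem[R{\o}r92]{Ror92}
M.~R{\o}rdam, \emph{On the structure of simple $C^*$-algebras tensored with a UHF-algebra. II}, J. Funct. Anal. \textbf{107} (1992), 255--269.

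\bibitem[Thi24]{Thi24}
H.~Thiel, \emph{Real rank of extensions of $C^*$-algebras}, Studia Math. \textbf{276} (2024), 131--155.

\bibitem[Tom06]{Tom06}
A.~S. Toms, \emph{Flat dimension growth for $C^*$-algebras}, J. Funct. Anal. \textbf{238} (2006), 678--708.

\bibitem[Vil99]{Vil99}
J.~Villadsen, \emph{On the stable rank of simple $C^*$-algebras}, J. Amer. Math. Soc. \textbf{12} (1999), 1091--1102.

\end{thebibliography}

\end{document}
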